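\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\textbf{On the sharp Hardy--Littlewood--Sobolev constants\\ of bounded domains and closed submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain, and let $1<\alpha<n$. We consider the conformally invariant Hardy--Littlewood--Sobolev inequality for the Riesz extension of order $\alpha$ from $\pa\Omega$ to $\Omega$. We prove that its best constant is strictly larger than that of the ball unless $\Omega$ is a ball, and consequently that it is always achieved. This settles a question left open by Gluck and Zhu, who obtained these conclusions for $\alpha=2$ on annuli with a small hole. We prove the same result for the Hardy--Littlewood--Sobolev inequality on closed submanifolds of any dimension and codimension.
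\end{abstract}

\section{Introduction}

In 1983, Lieb \cite{Lieb} found the best constant in the Hardy--Littlewood--Sobolev inequality
\begin{equation}\label{eq:HLS}
\Big\|\int_{\R^k}\frac{f(y)}{|\cdot-y|^{\mu}}\,\ud y\Big\|_{L^{\frac{2k}{\mu}}(\R^k)}\le C\|f\|_{L^{\frac{2k}{2k-\mu}}(\R^k)},\qquad 0<\mu<k,
\end{equation}
together with its extremal functions. The inequality is conformally invariant, and so it has an equivalent form on the round sphere $\mathbb S^k$.

In \cite{DZ}, Dou and Zhu proved a counterpart of \eqref{eq:HLS} in which $f$ lives on the boundary of a half space or a ball, and its potential is measured in the interior; see also Gluck \cite{G}. For an open set $\Omega\subset\R^n$ with smooth boundary and $1<\alpha<n$, the corresponding variational problem is
\begin{equation}\label{eq:problem}
\mathcal E_\alpha(\Omega)=\sup\left\{\Big\|\int_{\pa\Omega}\frac{f(y)}{|\cdot-y|^{n-\alpha}}\,\ud S(y)\Big\|_{L^{\frac{2n}{n-\alpha}}(\Omega)}:\ \|f\|_{L^{\frac{2(n-1)}{n+\alpha-2}}(\pa\Omega)}=1\right\}.
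\end{equation}
When $\alpha=2$, the operator here is the single layer potential. On the unit ball $B_1$ the supremum is achieved by a constant function.

Gluck and Zhu \cite{GZ} studied \eqref{eq:problem} on general smooth bounded domains, for $\alpha=2$ and $n\ge3$. They proved that $\mathcal E_2(B_1)\le\mathcal E_2(\Omega)<\infty$, and that the supremum is achieved whenever
\begin{equation}\label{eq:strict}
\mathcal E_\alpha(B_1)<\mathcal E_\alpha(\Omega).
\end{equation}
They verified \eqref{eq:strict} for an annulus with a sufficiently small hole. Their work leaves open the following question.

\begin{ques}\label{ques}
Which smooth bounded domains satisfy \eqref{eq:strict}? Is $\mathcal E_\alpha(\Omega)$ achieved on all of them?
\end{ques}

As far as we know, this has remained open even for $\alpha=2$ and convex $\Omega$. Our first result is a complete answer.

\begin{thm}\label{thm:main}
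Let $n\ge2$, $1<\alpha<n$, and let $\Omega\subset\R^n$ be a bounded domain with smooth boundary. If $\Omega$ is not a ball, then \eqref{eq:strict} holds. In all cases, $\mathcal E_\alpha(\Omega)$ is finite and is achieved.
\end{thm}

The proof also applies to \eqref{eq:HLS} itself. For a closed $k$-dimensional submanifold $\Sigma\subset\R^N$, let $\mathcal H_\mu(\Sigma)$ be the best constant in \eqref{eq:HLS} when $\R^k$ is replaced by $\Sigma$ with its induced measure. The distance $|x-y|$ is that of $\R^N$.

\begin{thm}\label{thm:sub}
Let $\Sigma\subset\R^N$ be a smooth closed connected embedded submanifold of dimension $k\ge1$, and let $0<\mu<k$. If $\Sigma$ is not a round $k$-sphere, then $\mathcal H_\mu(\mathbb S^k)<\mathcal H_\mu(\Sigma)$. In all cases, $\mathcal H_\mu(\Sigma)$ is finite and is achieved.
\end{thm}

By duality, we obtain

\begin{cor}\label{cor}
Let $\Sigma$ be as in Theorem \ref{thm:sub} and let $\frac{N-k}2<s<\frac N2$. Then the best constant in the critical trace inequality
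\[
\|u\|_{L^{\frac{2k}{N-2s}}(\Sigma)}\le C\|(-\Delta)^{s/2}u\|_{L^2(\R^N)},\qquad u\in\dot H^s(\R^N),
\]
is achieved. Among all such $\Sigma$, this constant is smallest exactly for the round $k$-spheres.
\end{cor}

Question \ref{ques} is parallel to the boundary Yamabe problem of Escobar \cite{E}, and more closely to the problem of Hang, Wang and Yan \cite{HWY1,HWY}, in which the Poisson kernel takes the place of the Riesz kernel. For the latter problem, Jin and Xiong \cite{JX} proved the strict inequality when $n\ge12$ and the boundary has a nonumbilic point, and when $n\ge10$, the boundary is umbilic and the Weyl tensor is nonzero somewhere on it. Chen, Jin and Ruan \cite{CJR} lowered these dimensions to $9$ and $7$. An intrinsic version of \eqref{eq:HLS} on closed manifolds, whose kernel is a power of the Green function of the conformal Laplacian, was studied by Han and Zhu \cite{HZ}.

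Our starting point is the idea of \cite{JX}. One removes the mean curvature at a nonumbilic point by a conformal change, concentrates a truncated bubble there in Fermi coordinates, and expands its nonlocal extension to second order. The coefficient of $|h|^2$, where $h$ is the second fundamental form, splits into a part that can be evaluated and a positive part that is not computed.

In \cite{JX} the first part is evaluated by means of an explicit integral. For general $\alpha$ the extension of the bubble is a hypergeometric function, which enters our integrals through a nonintegral power. We therefore regard the pair of extremals as a probability measure on pairs of points, and use identities of Pohozaev type for this measure. They reduce the first part to a single moment, which we bound by comparison with explicit measures. They also give a lower bound for the positive part. Together, these bounds cover every $\alpha$ and every $n\ge4$. The use of Pohozaev identities for a bubble that is not explicit is familiar from Ghoussoub and Robert \cite{GR}. When $n=3$ the coefficient diverges to $+\infty$. When $n=2$, or when $\pa\Omega$ is umbilic, the gain comes from an excess of boundary area, as it does for the annulus in \cite{GZ}.

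Section \ref{sec:idea} sets up the test functions and the identities. Sections \ref{sec:nonumbilic} and \ref{sec:umbilic} prove the strict inequalities in the nonumbilic and umbilic cases. Section \ref{sec:existence} deduces the existence of extremal functions.

\section{Idea of the proof}\label{sec:idea}

We treat the two theorems together, with the following notation.
\begin{itemize}
\item \emph{Case I} (Theorem \ref{thm:main}): $X=\Omega$, $\Sigma=\pa\Omega$, $m=N=n$, $k=n-1$, $\mu=n-\alpha$. The model is $X_0=\R^n_+$, with boundary $\R^k$.
\item \emph{Case II} (Theorem \ref{thm:sub}): $X=\Sigma$, $m=k$. The model is $X_0=\R^k$.
\end{itemize}
In both cases $0<\mu<k$. Put
\[
p=\frac{2k}{2k-\mu},\qquad q=\frac{2m}{\mu},\qquad Ef(x)=\int_\Sigma\frac{f(y)}{|x-y|^\mu}\,\ud S(y),
\]
so that $1<p<2<q$, and let $\Theta(X)$ be the norm of $E:L^p(\Sigma)\to L^q(X)$. This is $\mathcal E_\alpha(\Omega)$ or $\mathcal H_\mu(\Sigma)$. We write $\Theta_0=\Theta(X_0)$, and $p',q'$ for the conjugate exponents. Points of $X_0$ are written $x=(x',t)$, where $x'\in\R^k$, and $t=0$ in Case II. We identify $y\in\R^k$ with $(y,0)$.

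Let $\Phi$ be a diffeomorphism from a relatively open set $O\subset\overline{X_0}$ onto a relatively open subset of $\overline X$, and let $O'=O\cap\R^k$. Denote by $J$ and $J'$ the Jacobians of $\Phi$ and $\Phi|_{O'}$. For functions $f$ on $O'$ and $g$ on $O$, define $\tilde f$ and $\tilde g$ by
\[
\tilde f\circ\Phi=(J')^{-1/p}f,\qquad \tilde g\circ\Phi=J^{-1/q'}g,
\]
and extend them by zero. Then $\|\tilde f\|_p=\|f\|_p$, $\|\tilde g\|_{q'}=\|g\|_{q'}$, and
\begin{equation}\label{eq:transplant}
\int_X\tilde g\,E\tilde f=\int_O\int_{O'}\frac{g(x)f(y)}{|x-y|^\mu}K_\Phi(x,y)\,\ud y\,\ud x,
\end{equation}
where
\[
K_\Phi(x,y)=J(x)^{\frac\mu{2m}}J'(y)^{\frac\mu{2k}}\frac{|x-y|^\mu}{|\Phi(x)-\Phi(y)|^\mu}.
\]
For a M\"obius transformation of $\R^N\cup\{\infty\}$ this factor is identically $1$, and the same change of variables shows that $\Theta(X)$ is M\"obius invariant. The image of $X$ is allowed to be unbounded. In particular, $\Theta_0=\mathcal E_\alpha(B_1)$ in Case I and $\Theta_0=\mathcal H_\mu(\mathbb S^k)$ in Case II. We use the following known result.

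\begin{thm}[\cite{DZ,G} in Case I, \cite{Lieb} in Case II]\label{thm:model}
The constant $\Theta_0$ is finite and is achieved by
\[
v(y)=c\,(1+|y|^2)^{-\frac{2k-\mu}2},
\]
where $c>0$ is chosen so that $\|v\|_p=1$.
\end{thm}

Let $U=Ev$ and $V=(U/\Theta_0)^{q-1}$ on $X_0$. Then $\|V\|_{q'}=1$ and $\int VU=\Theta_0$. The equality case of H\"older's inequality gives
\begin{equation}\label{eq:EL}
\int_{X_0}\frac{V(x)}{|x-y|^\mu}\,\ud x=\Theta_0\,v(y)^{p-1},\qquad y\in\R^k.
\end{equation}
Hence
\[
\ud\pi=\frac{V(x)v(y)}{\Theta_0|x-y|^\mu}\,\ud x\,\ud y
\]
is a probability measure on $X_0\times\R^k$, with marginals $(U/\Theta_0)^q\,\ud x$ and $v^p\,\ud y$. It is invariant under the simultaneous action of $O(k)$ on $x'$ and $y$. We write $\av{F}=\int F\,\ud\pi$.

In Case II, stereographic projection shows that $U$ is a multiple of $(1+|x|^2)^{-\mu/2}$, so $V=v$. In Case I, the map
\[
\xi=\frac{2(x+e_n)}{|x+e_n|^2}-e_n
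\]
takes $\R^n_+$ onto $B_1$ and $e_n$ to $0$. It satisfies
\begin{equation}\label{eq:cayley}
1-|\xi|^2=\frac{4t}{|x+e_n|^2},\qquad 1+|\xi|^2=\frac{2(1+|x|^2)}{|x+e_n|^2},\qquad \ud\xi=\frac{2^n\,\ud x}{|x+e_n|^{2n}}.
\end{equation}
Let $\varphi(|\xi|)$ be the average of $|\xi-\eta|^{-\mu}$ over $\eta\in\pa B_1$. Since $\mu<k$, it lies between two positive constants. A change of variables gives
\begin{equation}\label{eq:U}
U(x)=c_1|x+e_n|^{-\mu}\varphi(|\xi|),\qquad U^q\,\ud x=c_2\,\varphi(|\xi|)^q\,\ud\xi .
\end{equation}
Thus $U$ is comparable to $(1+|x|)^{-\mu}$ in both cases. With $Q_R=\{|x|<R,\ |y|<R\}$, it follows that
\begin{equation}\label{eq:tail}
1-\pi(Q_R)\le CR^{-k}.
\end{equation}
In particular, $\av{|x|^2+|y|^2}<\infty$ if $k\ge3$.

Taking for $f$ and $g$ in \eqref{eq:transplant} the restrictions of $v$ and $V$, we obtain our basic inequality
\begin{equation}\label{eq:basic}
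\frac{\Theta(X)}{\Theta_0}\ge\int_{O\times O'}K_\Phi\,\ud\pi .
\end{equation}
We shall make the right hand side larger than $1$. To evaluate it, we first apply \eqref{eq:basic} to the model itself.

\begin{lem}\label{lem:pohozaev}
Let $k\ge3$. Let $\zeta$ be a vector field on $\overline{X_0}$ which is tangent to $\R^k$ and whose components are homogeneous cubic polynomials. Then
\[
\av{\frac{(\zeta(x)-\zeta(y))\cdot(x-y)}{|x-y|^2}}=\frac1{2m}\av{\operatorname{div}\zeta(x)}+\frac1{2k}\av{\operatorname{div}_{\R^k}\zeta(y)}.
\]
\end{lem}

\begin{proof}
Let $\chi$ be a smooth compactly supported function equal to $1$ near $0$, and let $\zeta_R=\chi(\cdot/R)\zeta$. For small $|\va|$, the map $\Phi=\mathrm{id}+\va\zeta_R$ is a diffeomorphism of $\overline{X_0}$. Uniformly in $(x,y)$,
\[
K_\Phi=1+\va\mu\left[\frac{\operatorname{div}\zeta_R(x)}{2m}+\frac{\operatorname{div}_{\R^k}\zeta_R(y)}{2k}-\frac{(\zeta_R(x)-\zeta_R(y))\cdot(x-y)}{|x-y|^2}\right]+O(\va^2).
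\]
By \eqref{eq:basic}, $\av{K_\Phi}\le1$ for both signs of $\va$, so the bracket has mean zero. It is bounded by $C(|x|^2+|y|^2)$ independently of $R$. Let $R\to\infty$ and use dominated convergence.
\end{proof}

Finally, we fix coordinates at a point $P\in\Sigma$. After a rigid motion, $P=0$ and $\Sigma$ is locally the graph of a function $w$ on $\R^k$, with values in $\R^{N-k}$, such that
\[
w(y)=\tfrac12h(y,y)+O(|y|^3).
\]
In Case I we arrange that $\Omega$ lies above the graph. For a vector $e$ normal to $\R^k$, the M\"obius transformation
\[
x\mapsto\frac{x-|x|^2e}{1-2e\cdot x+|e|^2|x|^2}
\]
preserves this situation and replaces $h(y,y)$ by $h(y,y)-2|y|^2e$. We may therefore assume that
\begin{equation}\label{eq:tracefree}
\operatorname{tr}h=0 .
\end{equation}
Then $h\ne0$ if and only if $P$ is a nonumbilic point. When $k=1$ we always have $h=0$, and we regard every point as umbilic.

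\section{Nonumbilic case}\label{sec:nonumbilic}

In this section $k\ge2$, \eqref{eq:tracefree} holds and $h\neq0$. We abbreviate
\[
a=|x'|^2,\quad b=|y|^2,\quad z=x'-y,\quad D=|x-y|^2=|z|^2+t^2,\quad A=ab-(x'\cdot y)^2,
\]
and define
\begin{equation}\label{eq:kappa}
\kappa=\frac{a}{4mk}+\frac b{4k^2}-\frac{t^2}{4m}-\frac{A}{2(k-1)(k+2)D}-\frac{(a-b)^2}{4k(k+2)D}+\frac{(\mu+2)\,t^2|z|^4}{4k(k+2)D^2}.
\end{equation}
Since $A=a|z|^2-(x'\cdot z)^2$ and $a-b=(x'+y)\cdot z$, we have
\begin{equation}\label{eq:trivial}
0\le A\le aD,\qquad (a-b)^2\le|x'+y|^2D .
\end{equation}
In particular, $|\kappa|\le C(|x|^2+|y|^2)$.

The first lemma shows that $\kappa$ gives the leading term in \eqref{eq:basic}. The three lemmas after it are used to estimate the mean of $\kappa$.

\begin{lem}\label{lem:expansion}
There exist $\delta,C>0$ such that for all small $\lda>0$,
\[
\frac{\Theta(X)}{\Theta_0}\ge1+\mu|h|^2\lda^2\int_{Q_{\delta/\lda}}\kappa\,\ud\pi-
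\begin{cases}C\lda^2&\mbox{if }k=2,\\ C\lda^3|\log\lda|&\mbox{if }k\ge3.\end{cases}
\]
\end{lem}

\begin{proof}
For $|x|<\delta$ we use the Fermi type coordinates
\[
\Phi(x)=(x',w(x'))+t\,\frac{(-\nabla w(x'),1)}{\sqrt{1+|\nabla w(x')|^2}} .
\]
In Case II the last term is absent, and expressions quadratic in $h$ below are summed over the $N-k$ components of $h$. We call a term \emph{odd} if it changes sign under $(x',y)\mapsto(-x',-y)$. Let $\rho=|x|+|y|$.

In Case I we have $J=\sqrt{1+|\nabla w|^2}\,\det(I-tL)$, where the shape operator $L=L(x')$ equals $h$ at $0$. By \eqref{eq:tracefree}, in both cases
\[
\log J=\tfrac12|hx'|^2-\tfrac12t^2|h|^2+t\,\ell(x')+O(\rho^3),\qquad \log J'=\tfrac12|hy|^2+O(\rho^3),
\]
where $\ell$ is linear. Next,
\begin{equation}\label{eq:chord}
|\Phi(x)-\Phi(y)|^2=D+|w(x')-w(y)|^2+2t\,\frac{w(x')-w(y)-\nabla w(x')\cdot z}{\sqrt{1+|\nabla w(x')|^2}} .
\end{equation}
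Also $\Phi(x)-\Phi(y)=M(x,y)(x-y)$, where $M=\int_0^1\ud\Phi(y+s(x-y))\,\ud s$ is smooth. So the left side of \eqref{eq:chord} differs from its Taylor polynomial of degree four by $O(D\rho^3)$, and its Taylor term of degree $2+i$ is $O(D\rho^i)$. Reading these terms off \eqref{eq:chord}, we get
\[
\frac{|\Phi(x)-\Phi(y)|^2}{D}=1-\frac{t\,h(z,z)}D+\frac{h(x'+y,z)^2}{4D}+\frac{t\,P_3(x',y)}D+O(\rho^3),
\]
where $P_3$ is a homogeneous cubic polynomial. Therefore $K_\Phi=1+K_1+K_2+O(\rho^3)$, where $K_i$ is homogeneous of degree $i$, $|K_i|\le C\rho^i$, $K_1=\frac{\mu\, t\,h(z,z)}{2D}$, and
\[
\frac{K_2}\mu=\frac{|hx'|^2-t^2|h|^2}{4m}+\frac{|hy|^2}{4k}-\frac{h(x'+y,z)^2}{8D}+\frac{(\mu+2)\,t^2h(z,z)^2}{8D^2}+\mbox{odd terms}.
\]

We now average over $O(k)$. The average of $K_1$ is zero by \eqref{eq:tracefree}, and that of $|hy|^2$ is $|h|^2b/k$. The trace-free symmetric matrices form an irreducible representation of $O(k)$ of dimension $(k-1)(k+2)/2$. For $z_1,z_2\in\R^k$, the trace-free symmetric part of $z_1\otimes z_2$ has squared norm $\frac12|z_1|^2|z_2|^2+(\frac12-\frac1k)(z_1\cdot z_2)^2$. By Schur's lemma, the average of $h(z_1,z_2)^2$ is
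\[
|h|^2\left[\frac{|z_1|^2|z_2|^2-(z_1\cdot z_2)^2}{(k-1)(k+2)}+\frac{2(z_1\cdot z_2)^2}{k(k+2)}\right].
\]
For $z_1=x'+y$ and $z_2=z$, the two numerators are $4A$ and $2(a-b)^2$. It follows that the average of $K_2$ is $\mu|h|^2\kappa$.

Apply \eqref{eq:basic} to $\lda^{-1}X$ and the map $\lda^{-1}\Phi(\lda\,\cdot)$. Its factor is $K_\Phi(\lda x,\lda y)$. Since $\pi$ and $Q_{\delta/\lda}$ are $O(k)$ invariant,
\[
\frac{\Theta(X)}{\Theta_0}\ge\pi(Q_{\delta/\lda})+\mu|h|^2\lda^2\int_{Q_{\delta/\lda}}\kappa\,\ud\pi-C\lda^3\int_{Q_{\delta/\lda}}\rho^3\,\ud\pi .
\]
By \eqref{eq:tail}, the first term is $1-O(\lda^k)$, and the last integral is $O(\lda^{-1})$ if $k=2$ and $O(|\log\lda|)$ if $k\ge3$.
\end{proof}

For $k\ge3$, set
\[
S=\frac{\av a}m+\frac{\av b}k,\qquad T=\av{t^2},\qquad \Gamma=\frac{\av{|z|^2}-T}{2(k-1)} .
\]

\begin{lem}\label{lem:moments}
Let $k\ge3$. Then
\begin{equation}\label{eq:moments}
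\av{\frac{t^2|z|^2}D}=\Big(1-\frac3{2m}\Big)T,\qquad \av{\frac{(a-b)^2}D}=2S-\frac T{2m},\qquad \av{\frac AD}=\frac{k-1}2(S-\Gamma),
\end{equation}
and consequently
\begin{equation}\label{eq:meankappa}
4(k+2)\av\kappa=\Gamma-\frac1m\Big(k+2-\frac1{2k}\Big)T+\frac{\mu+2}k\av{\frac{t^2|z|^4}{D^2}} .
\end{equation}
\end{lem}

\begin{proof}
Note that $2x'\cdot z=a-b+|z|^2$ and $-2y\cdot z=b-a+|z|^2$. In Case I, apply Lemma \ref{lem:pohozaev} to the fields $t^3e_n$, $ta\,e_n$ and $t^2(x',0)$. This gives
\[
\av{\frac{t^4}D}=\frac{3T}{2m},\qquad \av{\frac{t^2a}D}=\frac{\av a}{2m},\qquad \av{\frac{t^2(a-b+|z|^2)}D}=\frac{kT}m .
\]
Since $|z|^2=D-t^2$ and $m=k+1$, we obtain the first identity in \eqref{eq:moments}, then $\av{t^2(a-b)/D}=\frac T{2m}$, and then $\av{t^2(a+b)/D}=\frac{\av a}m-\frac T{2m}$. Hence
\begin{equation}\label{eq:aux}
\av{\frac{(a+b)|z|^2}D}=kS+\frac T{2m},\qquad \av{\frac{|z|^4}D}=2(k-1)\Gamma+\frac{3T}{2m}.
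\end{equation}
In Case II we have $t=0$ and $m=k$, so \eqref{eq:aux} and the first identity in \eqref{eq:moments} are immediate.

In both cases, Lemma \ref{lem:pohozaev} for the field $a\,(x',0)$ gives
\[
\av{\frac{(a+b)|z|^2+(a-b)^2}D}=(k+2)S .
\]
With \eqref{eq:aux}, this proves the second identity. The third follows from
\[
4A=2(a+b)|z|^2-|z|^4-(a-b)^2 .
\]
Substituting \eqref{eq:moments} in \eqref{eq:kappa}, the terms containing $S$ cancel, and we get \eqref{eq:meankappa}.
\end{proof}

In Case I, we write
\[
\gamma=k-\mu=\alpha-1\in(0,k),\qquad \nu=k-2+\gamma=2(k-1)-\mu .
\]

\begin{lem}\label{lem:Gamma}
In Case I, for $k\ge3$,
\[
(k-2)\,\nu\, n\,\Gamma=k+(2k+1)\gamma-(k^2-2+k\gamma)\,T .
\]
\end{lem}

\begin{proof}
Fix $x\in\R^n_+$ and consider the vector field $Y(y)=bx'-(x'\cdot y)y$ on $\R^k$. It is tangent to the spheres centered at $0$, and $\operatorname{div}Y=-(k-1)\,x'\cdot y$, $z\cdot Y=A$. Since $v$ is radial,
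\[
\operatorname{div}_y\big(vD^{-\mu/2}Y\big)=vD^{-\mu/2}\Big(\frac{\mu A}D-(k-1)\,x'\cdot y\Big).
\]
The integral of the left side over $\{|y|<R\}$ is zero. Multiplying by $V(x)$, integrating in $x$ and letting $R\to\infty$, we get $\mu\av{A/D}=(k-1)\av{x'\cdot y}$. By \eqref{eq:moments}, $2\av{x'\cdot y}=\mu(S-\Gamma)$. Therefore
\[
2(k-1)\Gamma=\av a+\av b-\mu(S-\Gamma)-T,
\]
that is,
\begin{equation}\label{eq:nuGamma}
\nu\,\Gamma=\frac{\gamma+1}n\av a+\frac\gamma k\av b-T .
\end{equation}

As $v^p$ is a multiple of $(1+|y|^2)^{-k}$, we have $\av b=\frac k{k-2}$. The conformal Killing field $\frac12(1-|x|^2)e_1+x_1x$ is tangent to $\R^k$ and vanishes at $e_n$, so in the variable $\xi$ it generates rotations. The derivative of the function $x_1$ along this field is $\frac12(1-|x|^2)+x_1^2$, which thus has mean zero on every sphere $\{|\xi|=r\}$, $r<1$. By \eqref{eq:U},
\[
\tfrac12(1-\av a-T)+\tfrac1k\av a=0,\qquad\mbox{so}\qquad \av a=\frac{k(1-T)}{k-2}.
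\]
Inserting these values in \eqref{eq:nuGamma} completes the proof.
\end{proof}

\begin{lem}\label{lem:T}
In Case I, for $k\ge3$, the following bounds hold:
\begin{itemize}
\item[(a)] $T\le\frac1{k-1}$ for all $\gamma\in(0,k)$;
\item[(b)] $T\le\frac{\gamma(\gamma+1)}{\nu(\nu+1)}$ if $\gamma\ge1$;
\item[(c)] $T\le\frac2{k(k-1)}$ if $\gamma\le1$;
\item[(d)] $T\le\frac5{16}$ if $k=3$ and $\gamma\le\frac14$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\tau(r)$ be the average of $t^2$ over $\{|\xi|=r\}$. These are geodesic spheres of the hyperbolic metric $t^{-2}|\ud x|^2$, and the hyperbolic Laplacian of $t^2$ is $2(2-k)t^2<0$. So $\tau$ is decreasing. By \eqref{eq:U} and Chebyshev's integral inequality,
\begin{equation}\label{eq:compare}
T\le\frac{\int_{B_1}t^2\,\psi(|\xi|)\,\ud\xi}{\int_{B_1}\psi(|\xi|)\,\ud\xi}
\end{equation}
for every positive bounded function $\psi$ on $[0,1)$ such that $\varphi^q/\psi$ is nondecreasing.

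(a) Let $s=2r/(1+r^2)$. Then $(1+r^2)^{\mu/2}\varphi(r)$ is the average of $(1-s\eta_1)^{-\mu/2}$ over $\eta\in\pa B_1$. This average is even and convex in $s$, hence nondecreasing for $s\ge0$. So we may take $\psi=(1+r^2)^{-n}$. By \eqref{eq:cayley}, $\psi\,\ud\xi=(1+|x|^2)^{-n}\ud x$, and the quotient in \eqref{eq:compare} equals $\frac1{n-2}$.

For (b) and (c), take $\psi=(1-r^2)^j$ with $j\ge0$. By \eqref{eq:cayley}, the distribution of $t$ under $\psi\,\ud\xi$ is proportional to $t^j(1+t)^{-k-2-2j}\ud t$. So the quotient in \eqref{eq:compare} equals
\begin{equation}\label{eq:beta}
\frac{(j+1)(j+2)}{(k+j)(k+j-1)} .
\end{equation}
Let $\sigma=r^2$. Pizzetti's expansion of spherical means, together with $\Delta|x|^{-\mu}=\mu(\mu+2-n)|x|^{-\mu-2}$, gives the classical formula
\[
\varphi={}_2F_1(a_1,a_2;a_3;\sigma),\qquad a_1=\frac\mu2,\quad a_2=\frac{1-\gamma}2,\quad a_3=\frac n2 .
\]
If $\gamma\le1$, all the coefficients of this series are nonnegative. So $j=0$ is admissible, and (c) follows. If $\gamma\ge1$, the differentiation formula and Euler's transformation for ${}_2F_1$ yield
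\[
(1-\sigma)\frac{\ud}{\ud\sigma}\log\varphi^q=\frac{q\,a_1a_2}{a_3}\cdot\frac{{}_2F_1(a_3-a_1,a_3-a_2;a_3+1;\sigma)}{{}_2F_1(a_3-a_1,a_3-a_2;a_3;\sigma)} .
\]
The first factor equals $1-\gamma\le0$. The second lies in $(0,1]$, by termwise comparison of two series with positive coefficients. Hence $j=\gamma-1$ is admissible, and \eqref{eq:beta} gives (b).

(d) Here $n=4$, and $t^2=(1-|\xi|^2)\cdot\frac{1-|\xi|^2}{|\xi+e_n|^4}$. The last fraction is harmonic in $B_1$ and equals $1$ at the origin, so $\tau=1-\sigma$. Since $\mu\ge\frac{11}4$, the series of $\varphi^2$ in $\sigma$ has nonnegative coefficients, constant term $1$, and linear coefficient $\mu(\mu-2)/4\ge\frac12$. Thus $\varphi^2/(1+\frac\sigma2)$ is nondecreasing, and so is $\varphi^{q-2}$. Taking $\psi=1+\frac\sigma2$, we find
\[
T\le\frac{\int_0^1(1-\sigma)(1+\frac\sigma2)\,\sigma\,\ud\sigma}{\int_0^1(1+\frac\sigma2)\,\sigma\,\ud\sigma}=\frac5{16}.\qedhere
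\]
\end{proof}

\begin{proof}[Proof of the strict inequalities when $\Sigma$ has a nonumbilic point]
By Lemma \ref{lem:expansion}, it is enough to show that $\int_{Q_R}\kappa\,\ud\pi\to+\infty$ as $R\to\infty$ if $k=2$, and that $\av\kappa>0$ if $k\ge3$.

\medskip
\emph{Step 1: $k=2$.} By \eqref{eq:kappa}, \eqref{eq:trivial} and $|x'+y|^2\le3a+\frac32b$,
\[
\kappa\ge\frac{|y|^2}{64}-C|x|^2 .
\]
Here $\av{|y|^2}=\infty$. In Case I, the marginal density of $x$ is comparable to $(1+|x|)^{-6}$ on $\R^3_+$. So $\av{|x|^2}<\infty$, and the claim follows by monotone convergence.

In Case II, $\kappa$ is symmetric in $x$ and $y$, and hence
\[
\kappa\ge\tfrac1{64}\max(|x|,|y|)^2-C\min(|x|,|y|)^2 .
\]
By \eqref{eq:HLS},
\[
\pi\{\min(|x|,|y|)>R\}\le\|v\|_{L^p(|y|>R)}^2\le CR^{\mu-4}.
\]
Since $\mu<2$, the minimum has a finite second moment, and the claim follows again.

\medskip
\emph{Step 2: $k\ge3$, reduction to the moment $T$.} In Case II, \eqref{eq:meankappa} reads $4(k+2)\av\kappa=\av{|z|^2}/(2k-2)>0$, and we are done. Consider Case I. By the Cauchy--Schwarz inequality and \eqref{eq:moments},
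\[
\av{\frac{t^2|z|^4}{D^2}}\ge\frac1T\av{\frac{t^2|z|^2}D}^2=\frac{(2k-1)^2}{4n^2}\,T .
\]
Let $\theta=\frac{(2k-1)^2}{4k(k+1)}$. Then \eqref{eq:meankappa} gives
\[
4n(k+2)\av\kappa\ge n\Gamma-\Big[k+2-\frac1{2k}-(k+2-\gamma)\theta\Big]T .
\]
The bracket equals $2+\frac{5k-4}{4k(k+1)}+\theta\gamma$. Since $5k-4\le k(k+1)$ and $\theta\le1-\frac1k$, it is at most
\[
\beta=\frac94+\Big(1-\frac1k\Big)\gamma .
\]
By Lemma \ref{lem:Gamma}, $4n(k^2-4)\,\nu\av\kappa\ge F(\gamma,T)$, where
\[
F(\gamma,T)=k+(2k+1)\gamma-\big[k^2-2+k\gamma+(k-2)\nu\beta\big]T .
\]
As a function of two independent variables $\gamma\ge0$ and $T\ge0$, $F$ is decreasing in $T$ and concave in $\gamma$.

\medskip
\emph{Step 3: positivity of $F$.} We distinguish three ranges of $\gamma$.

Suppose $\frac94\le\gamma<k$. By Lemma \ref{lem:T}(a) and $2k^2-2k-1>(k-2)(2k+2)$,
\[
\frac{k-1}{k-2}F(\gamma,T)\ge\frac{2k^2-2k-1}{k-2}\,\gamma-1-\nu\beta>(2k+2)\gamma-1-\nu\beta .
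\]
The last expression is concave in $\gamma$. It is at least $\frac{19}8$ at $\gamma=\frac94$, where $\beta\le\frac92$, and it equals $\frac32(k+1)$ at $\gamma=k$. So it is positive.

Suppose $1\le\gamma\le\frac94$. Then
\[
\beta\le\frac92,\qquad k^2-2+k\gamma=k\nu+2(k-1)\le(k+2)\nu,\qquad \frac{\gamma+1}{\nu+1}\le\frac{13}{4k+5}.
\]
In particular, the bracket in $F$ is at most $\frac12(11k-14)\nu$. By Lemma \ref{lem:T}(b),
\[
\frac{F(\gamma,T)}\gamma\ge\frac{22k+9}9-\frac{13(11k-14)}{2(4k+5)}=\frac{176k^2-995k+1728}{18(4k+5)}>0,
\]
because the numerator has negative discriminant.

Suppose $0<\gamma\le1$, and let $T_0=\frac2{k(k-1)}$. Using $\beta\le\frac{13}4$ at $\gamma=1$, we find
\[
k(k-1)F(0,T_0)=(k-2)^2\Big(k-\frac72\Big),\qquad kF(1,T_0)\ge3k^2-\frac{15}2k+9>0 .
\]
If $k\ge4$, concavity and Lemma \ref{lem:T}(c) give $F(\gamma,T)>0$. If $k=3$, then
\[
F(\gamma,T)\ge3+7\gamma-\Big(\frac{37}4+7\gamma\Big)T .
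\]
For $\gamma\ge\frac14$ this is at least $\frac{14}3\gamma-\frac1{12}>0$, by Lemma \ref{lem:T}(c). For $\gamma\le\frac14$ it is at least $\frac7{64}$, by Lemma \ref{lem:T}(d).
\end{proof}

\begin{rem}
For the single layer potential, Lemma \ref{lem:T} and Step 3 are not needed. Indeed, if $\alpha=2$ and $k\ge3$, then $\varphi\equiv1$ and $T=\frac2{k(k-1)}$. Lemma \ref{lem:Gamma} then gives
\[
4n(k+2)\av\kappa\ge n\Gamma-(k+2)T=\frac{k^2-k+4}{k(k-1)(k-2)}>0 .
\]
\end{rem}

\section{Umbilic case}\label{sec:umbilic}

We now assume that every point of $\Sigma$ is umbilic. Then either $k=1$, or $k\ge2$ and every component of $\Sigma$ is a round sphere. In this section we send a point of $\Sigma$ to infinity.

\begin{proof}[Proof of the strict inequality in Theorem \ref{thm:sub}, umbilic case]
As $\Sigma$ is connected and is not a round sphere, we have $k=1$. We compare chords with arcs after an inversion, as Freedman, He and Wang \cite{FHW} did for the M\"obius energy. Invert about a point of $\Sigma$, and let $\Phi:\R\to\R^N$ be an arclength parametrization of the image. Then $J=J'=1$ and $|\Phi(x)-\Phi(y)|\le|x-y|$, so $K_\Phi\ge1$. Since the image is not a line, $K_\Phi>1$ on a nonempty open set. By \eqref{eq:basic}, $\Theta(X)>\Theta_0$.
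\end{proof}

\begin{proof}[Proof of the strict inequality in Theorem \ref{thm:main}, umbilic case]
Choose any $P\in\pa\Omega$ and normalize as in \eqref{eq:tracefree}, so that $h=0$. If $k\ge2$, the component through $P$ has become a hyperplane, and $w\equiv0$. If $k=1$, then $w(y)=O(|y|^3)$ and $w'(y)=O(y^2)$. Now apply the inversion $x\mapsto x/|x|^2$. In both situations we obtain a M\"obius image $\Omega^*$ of $\Omega$, with smooth boundary $\Sigma^*$, which agrees outside a compact set with $\{t>u(x')\}$, where
\begin{equation}\label{eq:end}
u\mbox{ is Lipschitz}\qquad\mbox{and}\qquad |u(x')|\le C(1+|x'|)^{-k}.
\end{equation}
Since $\Omega$ is not a ball, $\Sigma^*\ne\R^k$. For small $\lda>0$, let $\Omega_\lda=\lda\Omega^*$ and $\Sigma_\lda=\lda\Sigma^*$. Write points of $\Sigma_\lda$ as $y=(y',y_n)$. Our test functions are
\[
f(y)=v(y')\quad\mbox{on }\Sigma_\lda,\qquad g=V\,\mathbf 1_{\R^n_+}\quad\mbox{on }\Omega_\lda .
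\]
Clearly $\|g\|_{q'}\le1$.

\medskip
\emph{Step 1: the gain.} Every vertical line contains points of $\Omega^*$ and of its complement, so the vertical projection $\Sigma^*\to\R^k$ is onto. It is also $1$-Lipschitz. Hence it pushes the area measure of $\Sigma^*$ forward to $\ud y'+\ud\omega$, where $\omega$ is a nonnegative measure. If $\omega=0$, the area formula shows that all tangent planes of $\Sigma^*$ are horizontal. Each component of $\Sigma^*$ is then a horizontal hyperplane, and \eqref{eq:end} forces $\Sigma^*=\R^k$. So $\omega\ne0$, and
\begin{equation}\label{eq:gain}
M_\lda:=\int_{\Sigma_\lda}f^p\,\ud S=1+\lda^k\int_{\R^k}v(\lda y')^p\,\ud\omega(y')\ge1+c\lda^k
\end{equation}
for some $c>0$. Since $u$ is Lipschitz, $M_\lda$ is finite.

\medskip
\emph{Step 2: the error.} For $y\in\R^n$, let
\[
\Psi(y)=\int_{\R^n_+}\frac{V(x)}{|x-y|^{\mu}}\,\ud x .
\]
We have $V\le C(1+|x|)^{\mu-2n}$ and $\mu+1<n$, so $\Psi$ is Lipschitz on $\R^n$. By \eqref{eq:EL}, $\Psi(y)\ge\Theta_0v(y')^{p-1}-C|y_n|$. Thus
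\begin{align*}
\int_{\Omega_\lda}g\,Ef&=\int_{\Sigma_\lda}f\Psi\,\ud S-\int_{\R^n_+\setminus\Omega_\lda}V\,Ef\\
&\ge\Theta_0M_\lda-C\int_{\Sigma_\lda}v(y')|y_n|\,\ud S-\|Ef\|_{L^\infty(\R^n)}\int_{\R^n_+\setminus\Omega_\lda}V .
\end{align*}
The area of $\Sigma^*$ in any ball of radius $r$ is at most $Cr^k$, and by scaling the same bound holds for $\Sigma_\lda$. Moreover, $f\le C$, $\int_{\Sigma_\lda}f\,\ud S\le C$ and $\mu<k$. Hence $\|Ef\|_{L^\infty(\R^n)}\le C$, independently of $\lda$.

A ball of radius $O(\lda)$ about the origin contributes $O(\lda^n)$ to each of the two remaining integrals. Outside this ball, $\Sigma_\lda$ is a Lipschitz graph of height at most $C\lda^n(\lda+|y'|)^{-k}$. Therefore both integrals are bounded by
\[
C\lda^n+C\lda^n\int_{\R^k}\frac{\ud y'}{(\lda+|y'|)^k(1+|y'|)^k}\le C\lda^n|\log\lda| .
\]
Dividing by $\|f\|_p=M_\lda^{1/p}\ge1$ and using \eqref{eq:gain}, we conclude that
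\[
\mathcal E_\alpha(\Omega)\ge\Theta_0(1+c\lda^k)^{1/p'}-C\lda^{k+1}|\log\lda|>\Theta_0
\]
for small $\lda$.
\end{proof}

\section{Existence of extremal functions}\label{sec:existence}

For balls and round spheres, existence follows from Theorem \ref{thm:model} and M\"obius invariance. In all other cases we have proved that $\Theta(X)>\Theta_0$. So the next proposition completes the proofs of Theorems \ref{thm:main} and \ref{thm:sub}. In Case I with $\alpha=2$ it is due to Gluck and Zhu \cite{GZ}. We give a proof for the whole range, by the concentration-compactness method of Lieb \cite{Lieb} and Lions \cite{Lions}. Here $X$ is the original bounded set.

\begin{prop}
The constant $\Theta(X)$ is finite. If $\Theta(X)>\Theta_0$, then it is achieved.
\end{prop}

\begin{proof}
An integral operator with bounded kernel between finite measure spaces is compact from $L^{r_1}$ to $L^{r_2}$ whenever $1<r_1<\infty$ and $1\le r_2<\infty$. Indeed, it maps weakly convergent sequences to uniformly bounded, pointwise convergent ones. We use this fact several times.

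Fix $\va>0$. Every point of $\Sigma$ has a chart $\Phi$ whose differential at the origin is an isometry. After shrinking the chart, $K_\Phi\le1+\va$. By \eqref{eq:transplant}, we can cover $\Sigma$ by relatively open sets $O_1,\dots,O_L\subset\overline X$ such that
\begin{equation}\label{eq:local}
\|Ef\|_{L^q(O_i)}\le(1+\va)\Theta_0\|f\|_p\qquad\mbox{if }\operatorname{supp}f\subset O_i .
\end{equation}
Choose Lipschitz functions $\chi_0,\dots,\chi_L\ge0$ on $\overline X$ with $\sum_i\chi_i^q=1$, such that $\chi_0$ vanishes near $\Sigma$ and $\operatorname{supp}\chi_i\subset O_i$ for $i\ge1$. The operator $f\mapsto E(\chi_if)$ has a bounded kernel on $X\setminus O_i$. Since $|f|\le\sum_{i\ge1}\chi_i|f|$, \eqref{eq:local} shows that $\Theta(X)<\infty$.

The operator $\chi_0E$ has a bounded kernel, so it is compact from $L^p$ to $L^q$. The commutators $\chi_iE-E\chi_i$ are compact as well: the part of the kernel with $|x-y|<\delta$ has operator norm at most $C\delta\,\Theta(X)$, and the rest is bounded. By Minkowski's inequality and $q>p$, we have $\sum_i\|\chi_if\|_p^q\le\|f\|_p^q$. Hence, if $f_l\rightharpoonup0$ in $L^p$,
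\[
\|Ef_l\|_q^q=\sum_{i\ge0}\|\chi_iEf_l\|_q^q=\sum_{i\ge1}\|E(\chi_if_l)\|_{L^q(O_i)}^q+o(1)\le(1+\va)^q\Theta_0^q\|f_l\|_p^q+o(1).
\]
Since $\va$ is arbitrary,
\begin{equation}\label{eq:weaknull}
\limsup_{l\to\infty}\|Ef_l\|_q\le\Theta_0\limsup_{l\to\infty}\|f_l\|_p\qquad\mbox{whenever }f_l\rightharpoonup0 .
\end{equation}

The operators $E:L^p(\Sigma)\to L^1(X)$ and $E^*:L^{q'}(X)\to L^1(\Sigma)$ are also compact, because the part of the kernel with $|x-y|<\delta$ has norm $O(\delta^{k-\mu})$ from $L^1$ to $L^1$. Write $\Theta=\Theta(X)$. Choose $g_l\ge0$ with $\|g_l\|_{q'}=1$ and $\|E^*g_l\|_{p'}\to\Theta$, and put
\[
f_l=\Big(\frac{E^*g_l}{\|E^*g_l\|_{p'}}\Big)^{p'-1}.
\]
Then $\|f_l\|_p=1$ and $\|Ef_l\|_q\to\Theta$. By the compactness just noted, along a subsequence $f_l\to f$ almost everywhere and weakly in $L^p$, and $Ef_l\to Ef$ almost everywhere. Let $\vartheta=\|f\|_p^p\in[0,1]$. The Brezis--Lieb lemma \cite{BL} gives
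\[
\|f_l-f\|_p^p\to1-\vartheta,\qquad \|E(f_l-f)\|_q^q\to\Theta^q-\|Ef\|_q^q .
\]
By \eqref{eq:weaknull},
\[
\Theta^q\le\Theta^q\vartheta^{q/p}+\Theta_0^q(1-\vartheta)^{q/p}\le\Theta^q\vartheta+\Theta_0^q(1-\vartheta).
\]
If $\Theta>\Theta_0$, this forces $\vartheta=1$. Then $f_l\to f$ in $L^p$, and $f$ is an extremal function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\mu=N-2s\in(0,k)$ in Case II, so that $q=p'=\frac{2k}{N-2s}$. Let $\mathcal R:\dot H^s(\R^N)\to L^q(\Sigma)$ be the restriction operator. Its adjoint is $\mathcal R^*f=(-\Delta)^{-s}(f\,\ud S)$, so $\mathcal R\mathcal R^*=c_{N,s}E$, where $c_{N,s}>0$ is the constant in the Riesz kernel. Thus $\|\mathcal R\|^2=c_{N,s}\mathcal H_\mu(\Sigma)$, and the comparison with spheres follows from Theorem \ref{thm:sub}. If $f$ achieves $\mathcal H_\mu(\Sigma)$ and $\|f\|_p=1$, then
\[
\|\mathcal R\|^2=\|\mathcal R\mathcal R^*f\|_q\le\|\mathcal R\|\,\|\mathcal R^*f\|_{\dot H^s}\le\|\mathcal R\|^2 .
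\]
So $u=\mathcal R^*f$ achieves the best constant.
\end{proof}

\end{document}
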